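\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{step}{Step}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Def}{\mathcal{D}ef_{SL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\title{Deformations of Asymptotically Conical Special Lagrangian Submanifolds without Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract:} Pacini [P1] and Marshall [M] showed that the deformations of an asymptotically conical special Lagrangian submanifold which keep its cone fixed form smooth moduli spaces. We remove the boundary condition at infinity. In any asymptotically conical Calabi-Yau manifold, and with no integrability assumption on the cone, the space of all nearby special Lagrangians is locally the product of a vector space and of the stable set of a finite-dimensional flow defined by the cone. This space need not be a manifold, and it can contain smooth complete submanifolds which approach their cone only logarithmically.

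\section{Introduction}
By a theorem of McLean [ML], the special Lagrangian (SL) submanifolds close to a compact SL submanifold $\Sigma$ of a Calabi-Yau (CY) manifold form a smooth family of dimension $b^1(\Sigma)$. The known analogues for asymptotically conical (AC) submanifolds describe only those deformations which satisfy a boundary condition at infinity.

\medskip
\textbf{Question:} What is the structure of the set of \emph{all} SL submanifolds close to a given AC one?
\medskip

Pacini [P1] proved that, in an AC CY manifold, the SL deformations given by decaying normal fields form a smooth manifold, and he computed its dimension. Under a decay assumption on the ambient curvature he did the same for $L^2$ normal fields. In $\C^n$, Marshall [M] treated normal fields of size $O(r^{\beta-1})$ for every non-exceptional rate $\beta\in(2-n,2)$; see also [J3]. Pacini [P2] later allowed conical singularities as well. In all these results the asymptotic cone is fixed, and it is approached at a polynomial rate.

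The question concerns the limiting rate $\beta=2$, at which the cone itself can move. There the non-linear terms of the equation decay no faster than the linear ones. Moreover the deformations of the cone can be obstructed: Chen and Lien [CL] recently proved this for the Harvey-Lawson cones in $\C^8$ and $\C^9$, as Joyce [J2] had guessed. In the asymptotically cylindrical problem with moving boundary, solved by Salur and Todd [ST], the cross-section is instead unobstructed.

Sections \ref{s_AC}--\ref{s_lag} contain the definitions, the linear theory and the local estimates. In section \ref{s_cone} we associate to a SL cone, with link $M$, a flow on the eigenspace $E=\ker(\Delta_M-2n)$. It is gradient-like for a real analytic function $\cV$, the ``reduced volume'' of the link. We let $S\subseteq E$ be the set of points whose forward orbit stays small.

Section \ref{s_main} answers the question. Theorem \ref{t_main} shows that the space of all SL deformations of $\Sigma$ which are small in the scale-invariant $C^1$ norm is locally homeomorphic to
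$$\R^d\times S,\qquad d=b^1(\Sigma)-1+\#\{\mbox{eigenvalues of $\Delta_M$ in $[0,2n)$}\}.$$
The moduli spaces of [P1] and [M] all lie in the single slice $\R^d\times\{0\}$. It follows that every SL cone near the given one is the cone of an AC deformation of $\Sigma$. It also follows that $\Sigma$ has arbitrarily small deformations which converge logarithmically to its cone if and only if $0$ is not a local minimum of $\cV$. When $\Sigma$ and its link are embedded, theorem \ref{t_currents} shows that $\R^d\times S$ accounts for every SL integral current which is weakly close to $\Sigma$ and has no larger volume growth.

Section \ref{s_ex} shows that the new phenomena occur. We obtain smooth complete SL submanifolds of $\C^n$ which converge only logarithmically to a cone with smooth link. They are immersed for every $n\geq3$, and embedded for $n=8,9$. We also give an embedded AC SL submanifold of $\C^9$ whose deformation space is not a topological manifold. The earlier logarithmic SL examples that we know of, those of [CL], are germs at a singular point.

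Several of the methods are borrowed. The reduction to a scalar equation follows [M], [J1] and [P2]. The flow is a centre manifold reduction, constructed by the cut-off method of [Mi] and [VI]. The use of \L ojasiewicz's inequality to prove uniqueness of tangent cones is due to Simon [S1], and versions for long annuli, related to theorem \ref{t_currents}, appear in [I] and [E]. For minimal submanifolds near a cone, a sufficient condition for slow convergence was found by Adams and Simon [AS] and a necessary one by Choi and Hung [CH]. Both conditions involve only the leading Taylor term of the reduced volume.

\textbf{Note:} The complex dimension $n$ is at least $3$ in all that follows. Laplacians are non-negative, and eigenvalues are counted with multiplicity.

\section{Asymptotically conical special Lagrangian submanifolds}\label{s_AC}
Let $(N^{2n},J,g,\omega,\Omega)$ be a CY manifold, with $\omega=g(J\cdot,\cdot)$. We normalize $\Omega$ so that it restricts to $e^{i\theta}vol$ on any oriented Lagrangian submanifold. The mean curvature vector of the submanifold is then $J\nabla\theta$, and the submanifold is ``special Lagrangian'' if $e^{i\theta}\equiv1$; see [HL].

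Given a radius function $r$, we write $T=O_\infty(r^\beta)$ if $|\nabla^kT|=O(r^{\beta-k})$ for all $k\geq0$.

\begin{definition}
A ``CY cone'' is a manifold $N_0=(0,\infty)\times Y$, with $Y$ compact, carrying a CY structure $(J_0,g_0,\omega_0,\Omega_0)$ such that $g_0=d\rho^2+\rho^2g_Y$ and $\omega_0,\Omega_0$ are homogeneous of degrees $2,n$.

A CY manifold $N$ is ``asymptotically conical'' if the complement of a compact set can be identified with $\{\rho>R\}\subseteq N_0$ so that $g-g_0$, $\omega-\omega_0$ and $\Omega-\Omega_0$ are $O_\infty(\rho^{-\mu})$, for some $\mu>0$.
\end{definition}

\begin{definition}
Let $\iota:M^{n-1}\to Y$ be an immersion of a compact, possibly disconnected, manifold. Set $\cC:=(0,\infty)\times M$ and $\phi_0(r,y):=(r,\iota(y))$. If $\phi_0:\cC\to N_0$ is SL, we call $\cC$ a ``SL cone with link $M$''.

Let $\Sigma$ be a connected manifold, the union of a compact piece and of an end $[1,\infty)\times M$. A SL immersion $\phi:\Sigma\to N$ is ``asymptotically conical, with cone $\cC$'' if, for large $r$, it has the form $\exp^{g_0}_{\phi_0}W$ with $W=O_\infty(r^{1-\mu})$, for some $\mu>0$.
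\end{definition}

We fix such $N$ and $\phi$, and a value $\mu\leq 1$ valid for both. We extend $\rho$ and $r$ to positive smooth functions on $N$ and $\Sigma$, with $r<1$ off the end, and set $t:=\log r$. A Taylor expansion at the boundary shows that the hypotheses of [P1] imply ours, with $\mu=1$.

We will use two examples in $\C^n$.
\begin{enumerate}
\item[(A)] For a suitable $\tau\in S^1$, the set
$$\{|z_1|^2=|z_2|^2=|z_3|^2-1=\dots=|z_n|^2-1,\ \ \tau z_1\cdots z_n\in[0,\infty)\}$$
is an embedded AC SL submanifold, diffeomorphic to $\R^2\times T^{n-2}$ ([HL], [J3]). Its cone is the Harvey-Lawson cone $\{|z_1|=\dots=|z_n|,\ \tau z_1\cdots z_n>0\}$, whose link is an embedded flat torus.
\item[(B)] For any SL cone, the map $(\zeta,y)\mapsto\zeta\,\iota(y)$ on $\{\mbox{Im}\,\zeta^n=1,\ 0<\arg\zeta<\pi/n\}\times M$ is an AC SL immersion ([H]). Its link consists of $\iota$ and $e^{i\pi/n}\iota$.
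\end{enumerate}

\section{The Laplace operator near the critical weight}\label{s_lin}
On $\Sigma$ and on $\cC$, all $L^q$ norms refer to the measure $r^{-n}vol$. Let $W^{k,q}_\beta$ be the Sobolev space with norm $\sum_{i\leq k}\|r^{i-\beta}\nabla^if\|_{L^q}$, and let $\cW^{k,q}_\beta$ be the space of \emph{closed} 1-forms in $W^{k,q}_{\beta-1}(\Sigma)$. A weight $\beta$ is ``exceptional'' if $\beta(\beta+n-2)$ is an eigenvalue of $\Delta_M$.

The following facts are known. See [LM] for the first, and [P1, section 4], [M], [P2, section 2] for the second.

\begin{theorem}\label{t_lin}
Let $\beta$ be non-exceptional, $k\geq1$ and $1<q<\infty$.
\begin{enumerate}
\item $\Delta:W^{2,q}_\beta(\cC)\to W^{0,q}_{\beta-2}(\cC)$ is an isomorphism.
\item If $\beta>2-n$, then $d^*:\cW^{k,q}_\beta\to W^{k-1,q}_{\beta-2}(\Sigma)$ is surjective. Its kernel $\cK_\beta$ has dimension $b^1_c(\Sigma)$ if $\beta<0$. If $\beta>0$, the dimension is
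$$b^1(\Sigma)-1+\#\{\mbox{eigenvalues of $\Delta_M$ in }[0,\beta(\beta+n-2))\}.$$
\end{enumerate}
\end{theorem}

Fix $p>n$. Fix $\delta\in(0,\mu)$ such that $[2-\delta,2+\delta]$ contains no exceptional weight, except possibly $2$. We use the following notation.

\medskip
$\cW:=\cW^{1,p}_{2-\delta}$ and $\cK:=\cK_{2-\delta}$; $P:\cW\to\cK$ is a bounded projection.

$E:=\ker(\Delta_M-2n)$, with the $L^2$ metric; $\Pi$ is the orthogonal projection onto $E$.
\medskip

Thus $\dim\cK$ is the number $d$ of the introduction, and $(d^*,P):\cW\to W^{0,p}_{-\delta}(\Sigma)\times\cK$ is an isomorphism.

The coordinate $t$ identifies $\cC$ with the cylinder $\R\times M$, and
$$Lu:=\Delta(r^2u)=-u_{tt}-(n+2)u_t+(\Delta_M-2n)u.$$
Using the ordinary Sobolev spaces of the cylinder, set
$$\cX_\pm:=e^{\pm\delta t}W^{2,p},\quad \cY_\pm:=e^{\pm\delta t}L^p,\quad \cX:=\cosh(\delta t)W^{2,p},\quad \cY:=\cosh(\delta t)L^p.$$
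Notice that $\cX_\pm\subseteq\cX\subseteq C^1_{loc}$. We write $u(t)$ for the function $u(t,\cdot)$ on $M$.

\begin{lemma}\label{l_lin}
The maps $L:\cX_\pm\to\cY_\pm$ are isomorphisms. So is the map $\cX\to\cY\times E$, $u\mapsto(Lu,\Pi u(0))$.
\end{lemma}
\textbf{Proof}: The first claim is theorem \ref{t_lin} with $\beta=2\pm\delta$. Cutting a function at $t=0$ shows that $\cY=\cY_++\cY_-$, so $L:\cX\to\cY$ is surjective. If $Lu=0$, each coefficient of $u$ in an eigenbasis of $\Delta_M$ is a combination of two exponentials $e^{(\beta-2)t}$, with $\beta$ exceptional. For $u\in\cX$ only $\beta=2$ can occur. The kernel is therefore $E$, viewed as a space of functions independent of $t$. \qed

\section{Lagrangian deformations of asymptotically conical submanifolds}\label{s_lag}
We need the following version of the Lagrangian neighbourhood theorem; compare [J1] and [P2].

\begin{lemma}\label{l_nbhd}
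For some $c>0$ there is a local symplectomorphism $\Phi:\{|\xi|<cr\}\subseteq T^*\Sigma\to N$ which, along the zero section, equals $\phi$ and has vertical derivative $\xi\mapsto J\xi^\sharp$. There is a map $\Phi_0$ with the same properties for $\cC\to N_0$. Moreover:
\begin{enumerate}
\item $\Phi_0$ is real analytic. It commutes with dilations and with the automorphisms of $(N_0,\cC)$.
\item After rescaling the region $R\leq r\leq2R$ to unit size, $\Phi$ and $\Phi_0$ differ by $O(R^{-\mu})$ in every $C^k$ norm.
\item If $\phi$ and $\iota$ are embeddings, so is $\Phi$.
\end{enumerate}
\end{lemma}
\textbf{Proof}: Pull $\omega$ back by $\xi\mapsto\exp(J\xi^\sharp)$. The result agrees with $\sum dx^i\wedge d\xi_i$ at the points of the zero section. The radial homotopy in the fibres gives a primitive of the difference which vanishes there to second order. Composing with the corresponding Moser flow gives $\Phi$. The same procedure gives $\Phi_0$.

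The construction is local over the base, natural and compatible with rescaling, and it uses only integrals and ODEs. The rescaled data converge to those of the cone at rate $R^{-\mu}$ in every $C^k$. This gives a uniform $c$ and statement (2), and also (3) after decreasing $c$. Finally, Ricci-flat metrics, their parallel forms and their minimal submanifolds are analytic, so $\Phi_0$ is analytic. \qed

For a 1-form $\nu$ on $\Sigma$ or on $\cC$, define the scale-invariant jet and norm
$$j\nu:=(r^{-1}\nu,\nabla\nu),\qquad\|\nu\|:=\sup|j\nu|.$$
Up to reparametrization, the immersions $\Phi\circ\nu$ with $\|\nu\|$ small are the normal graphs $\exp V\circ\phi$ with $\sup(r^{-1}|V|+|\nabla V|)$ small.

\begin{definition}
The ``space of SL deformations'' of $\phi$ is
$$\Def:=\{\nu\in C^\infty(T^*\Sigma):\ \|\nu\|<c,\ \Phi\circ\nu\mbox{ is SL}\},$$
with the topology defined by $\|\cdot\|$.
\end{definition}
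No decay is required of $\nu$, nor is any convergence of $r^{-1}\nu$ at infinity.

Set $F(\nu):=-\arg\big((\Phi\circ\nu)^*\Omega/vol_\Sigma\big)$. A small $\nu$ lies in $\Def$ iff $d\nu=0$ and $F(\nu)=0$. The derivative of $(\Phi\circ s\nu)^*\Omega$ at $s=0$ is $d(i_{J\nu^\sharp}\Omega)_{|\Sigma}=-i\,(d^*\nu)\,vol_\Sigma$. Hence
$$F(\nu)=d^*\nu+Q(j\nu),$$
where $Q$ is a smooth function on the bundle of small jets which vanishes to second order on the zero section. On $\cC$ we have the analogous, dilation-invariant, objects $F_0,Q_0$. By lemma \ref{l_nbhd}, $Q-Q_0$ is $O(r^{-\mu})$ on the end, together with all its scale-invariant derivatives.

Let $\psi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\epsilon>0$ we define, on all jets $z$,
$$Q^\epsilon(z):=\psi(|z|/\epsilon)\,Q(z),\qquad F^\epsilon(\nu):=d^*\nu+Q^\epsilon(j\nu),$$
and likewise $Q_0^\epsilon,F_0^\epsilon$. Thus $F^\epsilon(\nu)=F(\nu)$ wherever $|j\nu|\leq\epsilon$. Since $Q$ vanishes to second order,
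\begin{gather}
|Q^\epsilon(z)-Q^\epsilon(z')|\leq C\epsilon|z-z'|,\qquad r|\nabla^{hor}Q^\epsilon(z)|\leq C\epsilon|z|,\label{e_lip}\\
|F^\epsilon(\nu)-F_0^\epsilon(\nu)|\leq Cr^{-\mu}|j\nu|\quad\mbox{on the end},\label{e_comp}
\end{gather}
with $C$ independent of $\epsilon$. The bounds (\ref{e_lip}) also hold for $Q_0^\epsilon$. On the cylinder we set
$$G(u):=F_0^\epsilon(d(r^2u))=Lu+Q_0^\epsilon(j\,d(r^2u)).$$

Let $D\subset D'$ denote concentric balls in $\Sigma$ or $\cC$, whose radii are fixed small multiples of the value of $r$ at the centre. The next lemma holds on both manifolds.

\begin{lemma}\label{l_reg}
Let $\epsilon$ be sufficiently small, and let $\nu,\nu'$ be closed 1-forms.
\begin{enumerate}
\item If $\nu\in W^{1,p}(D')$ and $F^\epsilon(\nu)=0$, then $\nu$ is smooth and $\sup_D|j\nu|\leq C\|j\nu\|_{L^p(D')}$.
\item If $F(\nu)=F(\nu')=0$ and $|j\nu|,|j\nu'|\leq\epsilon$ on $D'$, then for all $k$
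$$\sup_Dr^k|\nabla^kj(\nu-\nu')|\leq C_k\|j(\nu-\nu')\|_{L^p(D')}.$$
\item On $\Sigma$, suppose that $\|\nu\|,\|\nu'\|\leq\epsilon$, that $\nu,\nu'$ are $O_\infty(r)$, that $\nu-\nu'\in\cW$ and that $F(\nu)-F(\nu')=O_\infty(r^{-\mu})$. Then $\nu-\nu'=O_\infty(r^{1-\delta})$.
\end{enumerate}
\end{lemma}
\textbf{Proof}: Rescale $D'$ to unit size and write $\nu=df$, with $f$ of mean zero. Then $\|f\|_{W^{2,p}}\leq C\|j\nu\|_{L^p}$. By (\ref{e_lip}), a difference quotient $f_h$ in local coordinates satisfies an equation $(g^{kl}+b^{kl})\partial_k\partial_lf_h=R_h$, with $|b^{kl}|\leq C\epsilon$ and $\|R_h\|_{L^p}\leq C\|f\|_{W^{2,p}}$. For small $\epsilon$ the term containing $b^{kl}$ is absorbed in the interior $W^{2,p}$ estimate for $g^{kl}\partial_k\partial_l$. So $f$ is bounded in $W^{3,p}\subset C^{2,1-n/p}$ on a smaller ball, and Schauder theory gives smoothness. This proves (1).

In (2), the same argument bounds all scale-invariant derivatives of $j\nu$ and $j\nu'$. In (3) these bounds are assumed. In both cases a local primitive of $\nu-\nu'$ solves a linear, uniformly elliptic equation with uniformly smooth coefficients and right-hand side $F(\nu)-F(\nu')$. The claims are the interior estimates for this equation. \qed

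\begin{lemma}\label{l_pot}
Let $\nu$ be a smooth closed 1-form on $\{t<\tau\}\subseteq\Sigma$, where $1<\tau\leq\infty$. Suppose $F(\nu)=0$ and $|j\nu|\leq\eta\leq\epsilon$. Then for $0\leq t<\tau$ we may write $\nu=h+d(r^2u)$, where $h$ is a harmonic 1-form on $M$ and
$$\|h\|_{C^1(M)}+\|u\|_{C^2([0,\tau)\times M)}\leq C\eta,\qquad|G(u)|\leq C\eta\,e^{-\mu t}.$$
If $\nu\to0$ in $C^1_{loc}$, then $h\to0$ and $u\to0$ in $C^2_{loc}$.
\end{lemma}
\textbf{Proof}: Let $h$ represent the class of $\nu$ on $\{t=0\}$. Let $r^2u$ be the primitive of $\nu-h$ which has mean zero on each component of $\{t=0\}$. Integration along rays gives the bounds on $u$ and the last statement. Since $|jh|\leq C\eta r^{-2}$, the bound on $G(u)=F_0^\epsilon(\nu-h)$ follows from (\ref{e_lip}) and (\ref{e_comp}). \qed

The estimate (\ref{e_lip}) is pointwise, so it holds in every weighted $L^p$ space. By the contraction principle, the sum of a linear isomorphism and of a map with small Lipschitz constant is a bi-Lipschitz homeomorphism. Section \ref{s_lin} thus gives the following.

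\begin{lemma}\label{l_solve}
For small $\epsilon$, the following maps are bi-Lipschitz homeomorphisms which fix the origin. The constants are independent of $\epsilon$, $u$ and $\sigma$.
\begin{enumerate}
\item $\cX\to\cY\times E$, $\ u\mapsto(G(u),\Pi u(0))$.
\item $\cX_\pm\to\cY_\pm$, $\ y\mapsto G(u+y)-G(u)$, for any $u\in W^{2,p}_{loc}$.
\item $\cW\to W^{0,p}_{-\delta}(\Sigma)\times\cK$, $\ w\mapsto(F^\epsilon(\sigma+w)-F^\epsilon(\sigma),Pw)$, for any 1-form $\sigma\in W^{1,p}_{loc}$.
\end{enumerate}
\end{lemma}

\section{Deformations of the asymptotic cone}\label{s_cone}
The objects defined in this section depend only on $\cC\to N_0$ and on the cut-off. They do not involve $\Sigma$ or $N$.

\subsection{A flow on $E$}
By lemma \ref{l_solve}(1), the solutions of $G(u)=0$ in $\cX$ form a family $\{u_a\}_{a\in E}$, with
\begin{equation}\label{e_ua}
\Pi u_a(0)=a,\qquad u_0=0,\qquad\|u_a-u_{a'}\|_\cX\leq C|a-a'|.
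\end{equation}
Set $a(t):=\Pi u_a(t)$ and $\Xi(a):=\Pi\,\partial_tu_a(0)$.

\begin{lemma}\label{l_flow}
The vector field $\Xi$ is Lipschitz, its integral curves are the curves $a(t)$, and $u_a(\cdot+s)=u_{a(s)}$. If $\epsilon$ is small and $a(t)-a'(t)=O(e^{-\delta t})$ as $t\to\infty$, then $a=a'$.
\end{lemma}
\textbf{Proof}: Translations in $t$ preserve $\cX$ and commute with $G$. By uniqueness $u_a(\cdot+s)=u_{a(s)}$, so $\dot a(s)=\Xi(a(s))$.

The function $y:=u_a-u_{a'}-(a-a')$ satisfies $\Pi y(0)=0$ and, by (\ref{e_lip}), $\|Ly\|_\cY\leq C\epsilon|a-a'|$. Lemma \ref{l_lin} gives $|\Xi(a)-\Xi(a')|\leq C\|y\|_\cX\leq C\epsilon|a-a'|$. Therefore $|a(t)-a'(t)|\geq e^{-C\epsilon t}|a-a'|$ for $t\geq0$, and it suffices to take $C\epsilon<\delta$. \qed

Uniqueness also shows that the flow commutes with the automorphisms of $(N_0,\cC)$.

\subsection{The reduced volume}
The Lagrangian cones $C^1$-close to $\cC$ are the graphs of the small closed 1-forms which are homogeneous of degree $2$. By Cartan's formula these forms are $d(r^2v)$, with $v$ a function on $M$. The map $v\mapsto F_0(d(r^2v))$ is analytic from a neighbourhood of $0$ in $C^{3,1/2}(M)$ to $C^{1,1/2}(M)$, and its derivative at $0$ is $\Delta_M-2n$. We perform the usual Lyapunov-Schmidt reduction; compare [S1] and [Mo]. For small $a\in E$ there is a unique small $v_a$, analytic in $a$, such that
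$$\Pi v_a=a,\qquad\kappa(a):=F_0(d(r^2v_a))\in E.$$
Both $v_a-a$ and $\kappa(a)$ are $O(|a|^2)$. Let $\cC_a$ be the Lagrangian cone defined by $v_a$, and let $M_a$ be its link.

\begin{definition}
The ``reduced volume'' is the real analytic function $\cV(a):=\Vol(M_a)-\Vol(M)$, defined near $0\in E$.
\end{definition}

\begin{prop}\label{p_grad}
For $a$ near $0$, and with $C$ independent of $\epsilon$,
$$|\nabla\cV(a)-2n\,\kappa(a)|\leq C|a|\,|\kappa(a)|,\qquad\Big|\Xi(a)-\frac{\kappa(a)}{n+2}\Big|\leq C\epsilon\,|\kappa(a)|.$$
\end{prop}
\textbf{Proof}: The link of the cone defined by $v$ lies over a hypersurface $\{r=r_v(y)\}$ of $\cC$, where $r_0=1$. Since $\Phi_0$ is symplectic, a variation $\dot v$ moves the cone with normal velocity $J\nabla(r^2\dot v)$. The mean curvature of the link in $Y$ is that of the cone, namely $-J\nabla F_0$. The first variation of the volume of the link is thus
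\begin{equation}\label{e_var}
\int_M\big\langle\nabla F_0(d(r^2v)),\nabla(r_v^2\,\dot v)\big\rangle,
\end{equation}
computed in the induced metric. Take $v=v_a$ and vary $a$ in the direction $\dot a$, so that $\dot v=\dot a+O(|a||\dot a|)$. As $\kappa(a)$ lies in the finite-dimensional space $E$, the integral equals $2n\langle\kappa(a),\dot a\rangle+O(|a||\kappa(a)||\dot a|)$. This is the first estimate.

For the second, take $a$ so small that $G(v_a)=\kappa(a)$, and set $\tilde u:=v_a+t\,\kappa(a)/(n+2)$. Since $L(t\,\kappa(a))=-(n+2)\kappa(a)$,
$$G(\tilde u)=Q_0^\epsilon(j\,d(r^2\tilde u))-Q_0^\epsilon(j\,d(r^2v_a)).$$
Thus $\|G(\tilde u)\|_\cY\leq C\epsilon|\kappa(a)|$. As $\Pi\tilde u(0)=a$, lemma \ref{l_solve}(1) gives $\|u_a-\tilde u\|_\cX\leq C\epsilon|\kappa(a)|$. Now apply $\Pi\partial_t$ at $t=0$. \qed

We now fix a sufficiently small $\epsilon$. We then fix a closed ball $B\subseteq E$ centred at $0$, so small that for all $a\in B$
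\begin{equation}\label{e_loj}
\langle\nabla\cV,\Xi\rangle\geq c\,|\nabla\cV||\Xi|,\qquad c\,|\nabla\cV|\leq|\Xi|\leq C|\nabla\cV|,\qquad|\cV|^{1-\vartheta}\leq C|\nabla\cV|,
\end{equation}
and $|\Xi|$ is comparable to $|\kappa|$. The last inequality in (\ref{e_loj}), with some $\vartheta\in(0,\frac12)$, is \L ojasiewicz's gradient inequality for analytic functions [L]. Using (\ref{e_ua}) and lemma \ref{l_reg}, we also arrange that $|j\,d(r^2u_a)|<\epsilon$ for $|t|\leq2$ and $a\in B$.

\begin{definition}
$Z:=\{a\in B:\kappa(a)=0\}$ and $S:=\{a\in B:a(t)\in B\mbox{ for all }t\geq0\}$.
\end{definition}

Both sets are compact, $Z$ is the set of fixed points of the flow in $B$, and $\cV=0$ on $Z$. If $a\in Z$, then $u_a=v_a$ and $\cC_a$ is SL. Conversely, suppose that a small $v$ defines a SL cone. Then $G(v)=0$, so $v=u_a$ with $a=\Pi v$ and $\Xi(a)=0$. Hence \emph{$Z$ parametrizes the SL cones near $\cC$}. In general $Z$ is a singular analytic set.

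\begin{prop}\label{p_S}
Set $\gamma:=\vartheta/(1-2\vartheta)$.
\begin{enumerate}
\item An arc of a trajectory contained in $B$, with endpoints $a,a'$, has length at most $C(|\cV(a)|^\vartheta+|\cV(a')|^\vartheta)$.
\item $\cV\leq0$ on $S$. For $a\in S$, the curve $a(t)$ has a limit $\pi(a)\in Z$, and $|a(t)-\pi(a)|\leq Ct^{-\gamma}$. The map $a\mapsto a(\cdot)$ is continuous from $S$ to $L^\infty([0,\infty),E)$.
\item If $\cV\geq0$ near $0$, then $S=Z$ near $0$. Otherwise there is a non-constant trajectory converging to $0$, and it satisfies $|a(t)|\geq c/t$ for large $t$.
\item $S$ is a neighbourhood of $0$ iff $\cV\leq0$ near $0$.
\end{enumerate}
\end{prop}
\textbf{Proof}: These arguments are classical for analytic gradient fields; see [L] and [NS].

(1) Along a non-constant trajectory $\cV$ is strictly increasing. Where $\cV\neq0$, (\ref{e_loj}) gives $\frac{d}{dt}(\mbox{sign}(\cV)|\cV|^\vartheta)\geq c|\Xi|$. Now integrate.

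(2) In $B$ we have $\frac d{dt}\cV\geq c|\cV|^{2-2\vartheta}$. A trajectory on which $\cV$ becomes positive must therefore leave $B$. A trajectory which stays in $B\cap\{\cV\leq0\}$ during $[0,t]$ satisfies
\begin{equation}\label{e_decay}
|\cV(a(t))|^\vartheta\leq Ct^{-\gamma}.
\end{equation}
With (1), this gives the convergence, uniformly in $a\in S$. The flow is continuous on bounded time intervals, so the last claim follows.

(3) Suppose $\cV\geq0$ near $0$. By (2), a small $a\in S$ is then a local minimum of $\cV$, so $a\in Z$.

Otherwise, choose $a_i\to0$ with $\cV(a_i)<0$. Along the backward trajectory of $a_i$, $\cV$ decreases at a rate bounded away from zero. So this trajectory first meets $\partial B$ at a point $a_i^*$, after a finite time $T_i$. Since $\Xi(0)=0$, we have $T_i\to\infty$. By (1) and (\ref{e_decay}), $|a_i^*(t)-a_i|\leq Ct^{-\gamma}$ for $0<t\leq T_i$. Any limit point $a^*\in\partial B$ of the $a_i^*$ thus satisfies $|a^*(t)|\leq Ct^{-\gamma}$. The lower bound follows from $|\Xi(a)|\leq C|a|^2$.

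(4) If $\cV\leq0$ on a ball $B'\subseteq B$ centred at $0$, then by (1) the trajectory of $a$ has length at most $2C|\cV(a)|^\vartheta$ for as long as it stays in $B'$. For small $a$ it therefore never leaves $B'$. The converse follows from (2). \qed

\section{SL deformations without boundary conditions}\label{s_main}
We can now state the main result. Recall that
$$\dim\cK=b^1(\Sigma)-1+\#\{\mbox{eigenvalues of $\Delta_M$ in }[0,2n)\}.$$

\begin{theorem}\label{t_main}
Let $\phi:\Sigma\to N$ be an AC SL immersion into an AC CY manifold. There is a homeomorphism $\Psi$ from a neighbourhood of $(0,0)$ in $\cK\times S$ onto a neighbourhood of $0$ in $\Def$, with $\Psi(0,0)=0$, which has the following properties.
\begin{enumerate}
\item $\Psi(b,a)-\Psi(b',a')=O(r^{1-\delta})$ iff $a=a'$.
\item The deformation $\Psi(b,a)$ has the unique tangent cone $\cC_{\pi(a)}$ at infinity. More precisely,
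$$\big|j\big(\Psi(b,a)-d(r^2v_{\pi(a)})\big)\big|=O((\log r)^{-\gamma}).$$
\item $\Psi(b,a)-d(r^2v_{\pi(a)})=O_\infty(r^{1-\delta})$ iff $a\in Z$.
\end{enumerate}
\end{theorem}
\textbf{Proof}: Let $\chi(t)$ be a smooth function equal to $0$ for $t\leq\frac12$ and to $1$ for $t\geq1$. For $a\in S$, consider the closed 1-form
$$\sigma_a:=d(\chi r^2u_a)$$
on $\Sigma$. Near any time $s\geq0$, $u_a$ is a translate of $u_{a(s)}$, and $a(s)\in B$. Hence $F_0(d(r^2u_a))=0$ for $t\geq0$. By (\ref{e_ua}) and lemma \ref{l_reg}(2), $\sigma_a=O_\infty(r)$ and
$$\|\sigma_a-\sigma_{a'}\|\leq C\sup_{t\geq0}|a(t)-a'(t)|.$$
By proposition \ref{p_S}(2), $a\mapsto\sigma_a$ is thus continuous for $\|\cdot\|$. Moreover $\sigma_0=0$, and (\ref{e_comp}) gives
\begin{equation}\label{e_err}
|F^\epsilon(\sigma_a)|\leq Cr^{-\mu}\|\sigma_a\|.
\end{equation}

\begin{step}Construction of $\Psi$.\end{step}
Proof: Since $\delta<\mu$, (\ref{e_err}) shows that $F^\epsilon(\sigma_a)\in W^{0,p}_{-\delta}$. By lemma \ref{l_solve}(3), for each $b\in\cK$ there is a unique $w=w(b,a)\in\cW$ such that
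$$F^\epsilon(\sigma_a+w)=0,\qquad Pw=b.$$
It satisfies $\|w\|_\cW\leq C(|b|+\|\sigma_a\|)$. Set $\Psi(b,a):=\sigma_a+w$. The local $L^p$ norms of $jw$ are at most $C\|w\|_\cW$. By lemma \ref{l_reg}(1), $\Psi(b,a)$ is therefore smooth, and $\|\Psi(b,a)\|\leq C(|b|+\|\sigma_a\|)$.

Choose a compact neighbourhood $U$ of $(0,0)$ in $\cK\times S$ on which $\|\sigma_a\|$ and $\|\Psi(b,a)\|$ are less than $\epsilon$. There the cut-off has no effect, so $\Psi(U)\subseteq\Def$.

\begin{step}$\Psi$ is continuous on $U$.\end{step}
Proof: Let $(b_i,a_i)\to(b,a)$, and write $w_i,w$ for the corresponding forms. By lemma \ref{l_solve}(3) with $\sigma=\sigma_{a_i}$,
$$\|w_i-w\|_\cW\leq C\big(|b_i-b|+\|F^\epsilon(\sigma_{a_i}+w)\|_{W^{0,p}_{-\delta}}\big).$$
The functions $F^\epsilon(\sigma_{a_i}+w)$ tend to $0$ pointwise. They are dominated by $C(r^{-\mu}+|jw|)\in W^{0,p}_{-\delta}$. So $w_i\to w$ in $\cW$. The local $L^p$ norms of $j(\Psi(b_i,a_i)-\Psi(b,a))$ then tend to $0$ uniformly, and lemma \ref{l_reg}(2) gives convergence for $\|\cdot\|$.

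\begin{step}Properties (1)--(3) hold, and $\Psi$ is injective.\end{step}
Proof: For $t\geq1$ we have $F(\sigma_a)=F(\sigma_a)-F_0(\sigma_a)=O_\infty(r^{-\mu})$. Lemma \ref{l_reg}(3) gives
\begin{equation}\label{e_asym}
\Psi(b,a)=d(r^2u_a)+O_\infty(r^{1-\delta}).
\end{equation}
If $d(r^2u_a)-d(r^2u_{a'})=O(r^{1-\delta})$, integration along rays gives $u_a-u_{a'}=O(e^{-\delta t})$, so $a=a'$ by lemma \ref{l_flow}. This proves (1). Taking $a'=\pi(a)$, for which $u_{a'}=v_{\pi(a)}$, it also proves (3).

By (\ref{e_ua}) and lemma \ref{l_reg}(2), at time $t$ we have $|j\,d(r^2u_a-r^2v_{\pi(a)})|\leq C|a(t)-\pi(a)|\leq Ct^{-\gamma}$. This proves (2). Finally, $\Psi(b,a)$ determines $a$ by (1), and then $b=P(\Psi(b,a)-\sigma_a)$.

\begin{step}$\Psi(U)$ contains a neighbourhood of $0$ in $\Def$.\end{step}
Proof: Let $\nu\in\Def$, with $\eta:=\|\nu\|$ small. Write $\nu=h+d(r^2u)$ on the end, as in lemma \ref{l_pot}. Extend $\chi u$ by zero to the whole cylinder. Then $\chi u\in\cX$ and $\|G(\chi u)\|_{\cY_-}\leq C\eta$. By lemma \ref{l_solve}(2) there is $y\in\cX_-$, of norm at most $C\eta$, such that $G(\chi u+y)=0$. Since $\chi u+y\in\cX$, it equals $u_a$ for some $a\in E$.

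For $t\geq0$ we have $|a(t)|=|\Pi(\chi u+y)(t)|\leq C\eta$. Thus $a\in S$ when $\eta$ is small. The closed form $w:=\nu-\sigma_a$ equals $h-d(r^2y)$ for $t\geq1$, so $\|w\|_\cW\leq C\eta$. By the uniqueness in step 1, $\nu=\Psi(Pw,a)$. For small $\eta$ the point $(Pw,a)$ lies in $U$.

\medskip
A continuous injection of the compact set $U$ into a metric space is a homeomorphism onto its image. This completes the proof. \qed

\begin{corollary}\label{c_main}
In the situation of theorem \ref{t_main}:
\begin{enumerate}
\item Every SL cone sufficiently close to $\cC$ is the cone of a family of AC SL deformations of $\Sigma$, of dimension $\dim\cK$.
\item If $\cV\geq0$ near $0$, then every small element of $\Def$ is AC, and $\Def$ is locally homeomorphic to $\cK\times Z$.
\item Otherwise, there are arbitrarily small $\nu\in\Def$ with tangent cone $\cC$ such that, for large $R$,
$$\frac{c}{\log R}\leq\sup_{r=R}\frac{|\nu|}{r}\leq\frac{C}{(\log R)^\gamma}.$$
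\item $\Def$ is, near $0$, a topological manifold of the expected dimension $\dim\cK_{2+\delta}=\dim\cK+\dim E$ iff $\cV\leq0$ near $0$.
\end{enumerate}
\end{corollary}
\textbf{Proof}: Statements (1) and (2) follow from theorem \ref{t_main}(3) and proposition \ref{p_S}(3). Statement (4) follows from proposition \ref{p_S}(4) and invariance of domain.

For (3), take $a$ far along the trajectory of proposition \ref{p_S}(3), and set $\nu:=\Psi(0,a)$. The radial component of $r^{-1}d(r^2u_a)$ is $2u_a+\partial_tu_a$. Its projection to $E$ is $2a(t)+\Xi(a(t))$, which has norm at least $c/t$ for large $t$. Now use (\ref{e_asym}). \qed

The decaying deformations form smooth submanifolds through every small point of $\Def$. The argument is that of [M] and [P2].

\begin{prop}\label{p_leaves}
Let $\beta\in(2-n,2)$ be non-exceptional and let $k>\frac n2+1$. For every sufficiently small $\nu\in\Def$, the set $\{w\in\cW^{k,2}_\beta:\nu+w\in\Def\}$ is, near $0$, a smooth manifold of dimension $\dim\cK_\beta$.
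\end{prop}
\textbf{Proof}: As $\beta<2$ and $k-1>n/2$, the space $W^{k-1,2}_{\beta-2}$ is a Banach algebra of bounded functions. By lemma \ref{l_reg}(2), $r^l|\nabla^lj\nu|\leq C_l\|\nu\|$ for all $l$. Hence $w\mapsto F(\nu+w)$ is a smooth map from a neighbourhood of $0$ in $\cW^{k,2}_\beta$ to $W^{k-1,2}_{\beta-2}$. Its derivative at $0$ differs from $d^*$ by an operator of norm $O(\|\nu\|)$. By theorem \ref{t_lin} this derivative is surjective, with kernel of dimension $\dim\cK_\beta$. The implicit function theorem and elliptic regularity give the result. \qed

\textbf{Remarks:}
\begin{enumerate}
\item The two deformation theorems of [P1] correspond to $\nu=0$ in proposition \ref{p_leaves}, with $\beta$ slightly less than $1$ and with $\beta=1-\frac n2$. The curvature assumption made there in the second case is thus unnecessary.
\item The factor $S$ is built from the cone and from the small constants of section \ref{s_cone}. Two AC SL submanifolds with the same cone can therefore be described using the same $S$, even if their topologies or ambient spaces differ.
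\item If the cone is Jacobi integrable, that is if $\kappa\equiv0$, then $S=Z=B$. In this case $\Def$ is locally a manifold of AC submanifolds. In general we make no claim about a differentiable structure on $S$.
\end{enumerate}

The norm $\|\cdot\|$ still imposes uniform closeness at infinity. We now show that this follows from a bound on volume growth.

\begin{definition}
A ``SL current'' is a locally integral $n$-current $T$ in $N$, without boundary, calibrated by $\mbox{Re}\,\Omega$. Let $m_T(s)$ be its mass in $\{\rho\leq s\}$. Its ``volume growth'' is $\Theta(T):=\limsup_{s\to\infty}s^{-n}m_T(s)$.
\end{definition}

\begin{theorem}\label{t_currents}
Assume that $\phi$ and $\iota$ are embeddings. Let $T_i$ be SL currents converging weakly to $\Sigma$, with $\limsup_i\Theta(T_i)\leq\Theta(\Sigma)$. Then, for large $i$, $T_i$ is the multiplicity one current defined by some $\nu_i\in\Def$. Moreover $\|\nu_i\|\to0$, and $\Theta(T_i)=\Theta(\Sigma)$ for large $i$.

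In particular, $\cK\times S$ is a local model near $\Sigma$ for the space of all SL currents with $\Theta\leq\Theta(\Sigma)$, under weak convergence.
\end{theorem}
\textbf{Proof}: SL currents are area-minimizing, so weak convergence implies convergence as varifolds. By Allard's theorem, convergence to a smooth submanifold with multiplicity one is smooth on compact sets. See [S2] for these facts. Write $\Theta:=\Theta(\Sigma)=\Vol(M)/n$.

\setcounter{step}{0}
\begin{step}For any $s_i\to\infty$, a subsequence of the $T_i$, rescaled by $s_i^{-1}$, converges to a dilation-invariant varifold in $N_0$.\end{step}
Proof: For a SL current $T$, set $I(s):=\int_{\rho\leq s}\mbox{div}_T(\rho\nabla\rho)\,d\|T\|$. Stationarity, tested on the fields $f(\rho)\rho\nabla\rho$, gives the identity of measures
\begin{equation}\label{e_mono}
I(s)\,ds=\rho_*\big(\rho\,|\nabla^T\rho|^2\,\|T\|\big).
\end{equation}
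We have $\mbox{div}_T(\rho\nabla\rho)=n+O(\rho^{-\mu})$ and $|\nabla\rho|^2=1+O(\rho^{-\mu})$. Hence $dI\geq n(1-Cs^{-\mu})s^{-1}I\,ds$ for $s\geq s_0$, and
$$\hat I_T(s):=\exp(-C's^{-\mu})\,\frac{I(s)}{ns^n}$$
is non-decreasing for $s\geq s_0$. Here $s_0$ and $C'$ depend only on $N$. Also, for $s\geq R\geq s_0$,
\begin{equation}\label{e_mass}
|I(s)-n\,m_T(s)|\leq C\,m_T(R)+CR^{-\mu}m_T(s).
\end{equation}
In particular $\hat I_T(s)\to\Theta(T)$ as $s\to\infty$.

For almost every fixed $s\geq s_0$ we have $\hat I_{T_i}(s)\to\hat I_\Sigma(s)$, and $\hat I_{T_i}(s)\leq\hat I_{T_i}(s_i)\leq\Theta(T_i)$ for large $i$. Thus $\hat I_{T_i}(s_i)\to\Theta$. By (\ref{e_mass}), $s_i^{-n}m_{T_i}(s_i)\to\Theta$. This holds for every sequence $s_i\to\infty$.

The rescaled currents therefore subconverge to a stationary integral varifold $V$ in $N_0$, whose mass in $\{\rho\leq s\}$ is $\Theta s^n$ for all $s$. This mass bound allows us to cut off test fields at the vertex, so (\ref{e_mono}) holds for $V$, with $I(s)=n\Theta s^n$. Since $\rho_*(\rho\|V\|)=n\Theta s^nds$, we get $|\nabla^V\rho|=1$ almost everywhere. As in [S2, \S19], this implies that $V$ is dilation-invariant.

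\medskip
Now fix a small $\eta>0$. For large $\tau$, say that $T_i$ is ``graphical up to $\tau$'' if there is a smooth closed form $\nu_i$ on $\{t<\tau\}$, with $F(\nu_i)=0$ and $|j\nu_i|\leq\eta$, such that $T_i$ coincides in $\{\rho<e^{\tau-1}\}$ with the current defined by $\Phi\circ\nu_i$. As $\Phi$ is injective, $T_i$ determines $\nu_i$ on $\{t<\tau-2\}$. By Allard's theorem, $T_i$ is graphical up to any given $\tau$ when $i$ is large, and $\nu_i\to0$ smoothly on compact sets.

\begin{step}For large $i$, $T_i$ is graphical up to every $\tau$.\end{step}
Proof: Suppose not. Along a subsequence there are $\tau_i\to\infty$ such that $T_i$ is graphical up to $\tau_i$ but not up to $\tau_i+1$. Write $\nu_i=h_i+d(r^2u_i)$ as in lemma \ref{l_pot}.

Apply step 1 with $s_i=e^{\tau_i}$, and let $V$ be the limit. By lemma \ref{l_reg} we may assume that $u_i(\tau_i+\cdot)$ converges smoothly, on compact subsets of $\{t<0\}$, to a bounded function $u_\infty$. In $\{\rho<e^{-1}\}$, $V$ is the graph of $d(r^2u_\infty)$ with multiplicity one. Since $V$ is a cone, this form equals $d(r^2v)$ for $t<-2$, where $v$ is a function on $M$. The function $r^2(u_\infty-v)$ is locally constant there and tends to $0$ as $t\to-\infty$, so $u_\infty=v$. Thus $V$ is a SL cone close to $\cC$, and $v=v_{a_*}$ for some $a_*\in Z$. We claim that $a_*=0$.

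Set $\tilde u_i:=\chi(t)\chi(\tau_i-t)u_i$, extended by zero. Write $G(\tilde u_i)=f_i^-+f_i^+$, where $f_i^-$ is supported in $\{0\leq t\leq\tau_i-1\}$ and $f_i^+$ in $\{\tau_i-1\leq t\leq\tau_i\}$. Then $\|f_i^+\|_{\cY_+}\leq C\eta e^{-\delta\tau_i}$. By lemma \ref{l_pot} and dominated convergence, $\|f_i^-\|_{\cY_-}\to0$. Two applications of lemma \ref{l_solve}(2) give $y_i^\pm\in\cX_\pm$ such that
$$G(\tilde u_i+y_i^+)=f_i^-,\qquad G(\tilde u_i+y_i^++y_i^-)=0,\qquad\|y_i^\pm\|_{\cX_\pm}\leq C\|f_i^\pm\|_{\cY_\pm}.$$
Hence $\tilde u_i+y_i^++y_i^-=u_{a_i}$ for some $a_i\in E$. Uniformly for $0\leq t\leq\tau_i$,
$$|a_i(t)-\Pi\tilde u_i(t)|\leq C\eta\,e^{-\delta(\tau_i-t)}+o(1).$$
It follows that $a_i(0)\to0$, that $a_i([0,\tau_i])\subseteq B$ if $\eta$ is small, and that
$$\limsup_i|a_i(\tau_i-s)-a_*|\leq C\eta\,e^{-\delta s}\qquad\mbox{for each }s>2.$$
Apply proposition \ref{p_S}(1) to $a_i([0,\tau_i-s])$. Letting $i\to\infty$ and then $s\to\infty$, we find $|a_*|\leq C|\cV(a_*)|^\vartheta$. As $\cV=0$ on $Z$, this proves the claim.

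So $V$ is $\cC$ with multiplicity one. By Allard's theorem the rescaled $T_i$ converge smoothly to $\cC$ on compact subsets of $N_0$, as do the rescalings of $\Sigma$. Therefore $T_i$ is a graph over $\{\tau_i-4<t<\tau_i+2\}$, with jet tending to $0$. This graph agrees with $\nu_i$ for $t<\tau_i-2$. Thus $T_i$ is graphical up to $\tau_i+1$, a contradiction.

\medskip
Step 2 shows that, for large $i$, $T_i$ is defined by some $\nu_i\in\Def$ with $\|\nu_i\|\leq\eta$. Since $\eta$ was arbitrarily small, $\|\nu_i\|\to0$. By theorem \ref{t_main}, $T_i$ has a tangent cone $\cC_a$ with $a\in Z$, so $\Theta(T_i)=\Theta+\cV(a)/n=\Theta$. \qed

\textbf{Remark:} The hypothesis on volume growth cannot be dropped. The products of the curves $\{z_2=sz_1^2\}$ with $\R^{n-2}$ are SL for a suitable flat CY structure. They converge to a plane as $s\to0$, but they have twice its volume growth.

\section{Deformations of the Harvey-Lawson examples}\label{s_ex}
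Let $\mathfrak h:=\{x\in\R^n:\sum x_j=0\}$ and $M:=\mathfrak h/2\pi m(\mathfrak h\cap\Z^n)$, for a positive integer $m$. Up to a constant phase, $\iota(x):=n^{-1/2}(e^{ix_1},\dots,e^{ix_n})$ is the link of the Harvey-Lawson cone if $m=1$, and a finite cover of it otherwise. A character $e^{i\xi\cdot x}$ of $M$, with $\xi\in\mathfrak h$, has eigenvalue $n|\xi|^2$. So $E$ corresponds to $|\xi|^2=2$.

For a function $f$ on $M$, let $(f_1,\dots,f_n)\in\mathfrak h$ be its Euclidean gradient. For small $f$, the map
$$\iota_f:=\Big((\tfrac1n+f_j)^{1/2}e^{i(x_j-f)}\Big)_{j=1}^n$$
is a Legendrian immersion into the unit sphere. Write $\Omega=z_1\cdots z_n\bigwedge d\log z_j$, and reduce the resulting determinant modulo its radial column $(1,\dots,1)$. The ratio of the pull-backs of $\Omega$ to the cones over $\iota_f$ and $\iota$ is then
\begin{equation}\label{e_HL}
e^{-inf}\prod_j(1+nf_j)^{1/2}\,\det(I-iA_f),\qquad A_f:=\tfrac n2\,\mbox{pr}_{\mathfrak h}\circ\mbox{diag}\Big(\frac1{1+nf_j}\Big)\circ\mbox{Hess}f,
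\end{equation}
where $A_f$ acts on $\mathfrak h$. The argument of (\ref{e_HL}) is the Lagrangian angle, and its modulus is the volume density of $\iota_f$. These coordinates and this formula for the angle are used in [CL]. The Taylor coefficients below can also be obtained from the expansions given there, and the symmetry that we use for $n=9$ is their ``triadic configuration''.

\begin{lemma}\label{l_HL}
\begin{enumerate}
\item $\cV(a)=\frac{2n^3}{3}\int_M\sum_ja_j^3+O(|a|^4)$, where $(a_1,\dots,a_n)$ is the gradient of $a\in E$.
\item If $n=8$ and $m=1$, then $\cV$ takes negative values arbitrarily close to $0$.
\end{enumerate}
\end{lemma}
\textbf{Proof}: Let $f\in E$. The cones over $\iota_{sf}$ correspond, as in section \ref{s_cone}, to a smooth curve of functions $v(s)$. Comparing the components of the velocities along $J\partial_\rho$ gives $\dot v(0)=-f/2$. Suppose that the Lagrangian angle is $O(s^l)$; as $f\in E$, this always holds with $l=2$. By the inverse function theorem $v(s)-v_{\Pi v(s)}=O(s^l)$, and the angle is $O(s^l)$ along the segment joining these two functions. Then (\ref{e_var}) gives
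\begin{equation}\label{e_chart}
\Vol(\iota_{sf})-\Vol(\iota)=\cV(\Pi v(s))+O(s^{2l}).
\end{equation}

(1) Up to terms of order four, the modulus of (\ref{e_HL}) is $1+\frac12\sum\log(1+nf_j)+\frac12\mbox{tr}A_f^2$. Its cubic part is
$$\frac{n^3}6\sum_jf_j^3-\frac{n^3}4\sum_jf_j|\nabla f_j|^2,$$
with Euclidean norms. For $f\in E$, integration by parts gives $\int f_j|\nabla f_j|^2=\int f_j^3$. So the cubic part integrates to $-\frac{n^3}{12}\int\sum f_j^3$. By proposition \ref{p_grad}, $\cV(a)=O(|a|^3)$. Now use (\ref{e_chart}) with $l=2$ and $f=-2a$.

(2) Take $\xi=\frac12(1,1,1,1,-1,-1,-1,-1)$, $y=\xi\cdot x$ and $f=\sin y$. Then $A_{sf}$ has rank at most one, and its trace is $\lambda=-8s\sin y/(1-16s^2\cos^2y)$. The angle is $-8s\sin y-\arctan\lambda=O(s^3)$. The volume density is
$$(1-16s^2\cos^2y)^2\sqrt{1+\lambda^2}=1-32s^2\cos2y+256s^4(\cos^4y-2\sin^4y)+O(s^6).$$
Its mean value is $1-96s^4+O(s^6)$. Now use (\ref{e_chart}) with $l=3$. \qed

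Suppose that $M$ has characters $\xi^1,\xi^2,\xi^3$, of squared length $2$, whose sum is zero. For $z\in\C$, set $a^z:=\sum_k\mbox{Im}(ze^{i\xi^k\cdot x})\in E$. Lemma \ref{l_HL}(1) gives
\begin{equation}\label{e_cubic}
\cV(a^z)=n^3\Vol(M)\Big(\sum_j\xi_j^1\xi_j^2\xi_j^3\Big)\mbox{Re}(z^3)+O(|z|^4).
\end{equation}

\begin{theorem}\label{t_ex}
\begin{enumerate}
\item For every $n\geq3$ there are smooth, complete, properly immersed SL submanifolds of $\C^n$ which converge at infinity to a finite cover of the Harvey-Lawson cone, but whose maximal distance from that cone at radius $R$ is at least $cR/\log R$ for all large $R$. They are thus not AC for any $\mu>0$.
\item For $n=8,9$ there are embedded examples, diffeomorphic to $\R^2\times T^{n-2}$, whose tangent cone is the Harvey-Lawson cone with multiplicity one.
\item For example (A) in $\C^9$, no neighbourhood of $0$ in $\Def$ is a topological manifold.
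\end{enumerate}
\end{theorem}
\textbf{Proof}: (1) Take $m=7$ and $\xi^1=\frac17(3,5,-8,0,\dots,0)$. Obtain $\xi^2,\xi^3$ by permuting the first three entries cyclically. The sum in (\ref{e_cubic}) is $-360/343\neq0$, so $\cV$ takes negative values arbitrarily close to $0$. The reduced volume of a disconnected link is the sum of those of its components. Corollary \ref{c_main}(3) therefore applies to example (B).

(2) Take $m=1$ and apply corollary \ref{c_main}(3) to example (A). The deformations are embedded by lemma \ref{l_nbhd}(3). For $n=8$ the hypothesis is lemma \ref{l_HL}(2). For $n=9$, divide the coordinates into three consecutive blocks of three. Let $\xi^k$ have entries $\frac23$ in the $k$-th block and $-\frac13$ elsewhere. The sum in (\ref{e_cubic}) is then $\frac23\neq 0$.

(3) Let $T^6\subset SU(9)$ consist of the diagonal matrices with determinant $1$ in each block. The characters of $M$ which are trivial on $T^6$ form the lattice generated by the $\xi^k$. Its vectors of squared length $2$ are the $\pm\xi^k$. Let $\Gamma\subset SU(9)$ be generated by the cyclic permutation of the blocks and by the $3^l$-torsion of $T^6$. This is a finite $3$-group. It acts orthogonally on $E$, commutes with the flow and preserves $S$. For large $l$, its fixed subspace is $E^\Gamma=\{a^z:z\in\C\}\simeq\C$.

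Consider $S^\Gamma=S\cap E^\Gamma$. By (\ref{e_cubic}), $\cV>0$ near $0$ on the three rays $\{z^3>0\}$. Near $0$, the set $S^\Gamma$ thus avoids these rays. The proof of proposition \ref{p_S}(3), carried out in the invariant plane $E^\Gamma$, gives a non-constant trajectory converging to $0$ in one of the three complementary sectors. The rotation $z\mapsto e^{2\pi i/3}z$ is induced by a diagonal element of $SU(9)$, so it preserves $S^\Gamma$. Each sector therefore contains such a trajectory. It follows that every small punctured neighbourhood of $0$ in $S^\Gamma$ has at least three components.

We now use three facts on cohomology manifolds over $\Z/3$; see [Bo, chapters I and V] and [Br, \S V.16].
\begin{itemize}
\item The fixed set of a finite $3$-group acting on a topological manifold is locally a cohomology manifold.
\item If a product of locally compact spaces is a cohomology manifold, so is each factor.
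\item A second countable cohomology manifold of dimension at most $2$ is a topological manifold.
\end{itemize}
Suppose that $\Def$ were a manifold near $0$. By theorem \ref{t_main}, so would be $\cK\times S$. Let $\Gamma$ act on this product, trivially on $\cK$. Its fixed set $\cK\times S^\Gamma$ would be a cohomology manifold near the origin, and hence so would $S^\Gamma$. Being a subset of the plane, $S^\Gamma$ would then be a topological manifold near $0$. But a point of a manifold has arbitrarily small punctured neighbourhoods with at most two components. This is a contradiction. \qed

\textbf{Remark:} In the last example $\dim\cK=97$ and $\dim E=240$, by [J2, section 3.2]. We do not know whether embedded examples as in (2), with an embedded link, exist for $3\leq n\leq7$.

\bigskip
\noindent\mbox{\Large\textbf{Bibliography}}
\begin{description}
\item[\mbox{[AS]}] Adams, D. and Simon, L., Rates of asymptotic convergence near isolated singularities of geometric extrema, Indiana Univ. Math. J., 37 (1988), pp. 225-254
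\item[\mbox{[Bo]}] Borel, A., Seminar on Transformation Groups, Ann. of Math. Studies 46, Princeton, 1960
\item[\mbox{[Br]}] Bredon, G., Sheaf Theory, 2nd ed., Springer, 1997
\item[\mbox{[CL]}] Chen, W.-C. and Lien, C.-K., Obstructed Harvey-Lawson cones and logarithmic special Lagrangian singularities, arXiv:2611.30082
\item[\mbox{[CH]}] Choi, B. and Hung, P.-K., Asymptotics for slowly converging evolution equations, arXiv:2304.02254
\item[\mbox{[E]}] Edelen, N., Degeneration of 7-dimensional minimal hypersurfaces which are stable or have a bounded index, Arch. Ration. Mech. Anal., 248 (2024)
\item[\mbox{[HL]}] Harvey, R. and Lawson, H.B., Calibrated geometries, Acta Math., 148 (1982), pp. 47-157
\item[\mbox{[H]}] Haskins, M., Special Lagrangian cones, Amer. J. Math., 126 (2004), pp. 845-871
\item[\mbox{[I]}] Imagi, Y., A uniqueness theorem for gluing calibrated submanifolds, Comm. Anal. Geom., 23 (2015)
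\item[\mbox{[J1]}] Joyce, D., Special Lagrangian submanifolds with isolated conical singularities. I. Regularity, math.DG/0211294
\item[\mbox{[J2]}] Joyce, D., Special Lagrangian submanifolds with isolated conical singularities. II. Moduli spaces, math.DG/0211295
\item[\mbox{[J3]}] Joyce, D., Special Lagrangian submanifolds with isolated conical singularities. V. Survey and applications, J. Differential Geom., 63 (2003), pp. 279-347
\item[\mbox{[LM]}] Lockhart, R. and McOwen, R., Elliptic differential operators on noncompact manifolds, Ann. Scuola Norm. Sup. Pisa (4), 12 (1985), pp. 409-447
\item[\mbox{[L]}] \L ojasiewicz, S., Ensembles semi-analytiques, IHES notes, 1965
\item[\mbox{[M]}] Marshall, S., Deformations of special Lagrangian submanifolds, D.Phil. thesis, Oxford, 2002
\item[\mbox{[ML]}] McLean, R., Deformations of calibrated submanifolds, Comm. Anal. Geom., 6 (1998), pp. 705-747
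\item[\mbox{[Mi]}] Mielke, A., Reduction of quasilinear elliptic equations in cylindrical domains with applications, Math. Methods Appl. Sci., 10 (1988), pp. 51-66
\item[\mbox{[Mo]}] Moriyama, T., Deformations of special Legendrian submanifolds in Sasaki-Einstein manifolds, Math. Z., 283 (2016)
\item[\mbox{[NS]}] Nowel, A. and Szafraniec, Z., On trajectories of analytic gradient vector fields, J. Differential Equations, 184 (2002), pp. 215-223
\item[\mbox{[P1]}] Pacini, T., Deformations of asymptotically conical special Lagrangian submanifolds, math.DG/0207144
\item[\mbox{[P2]}] Pacini, T., Special Lagrangian conifolds, I: Moduli spaces, arXiv:1002.1222; extended version, arXiv:1211.2800
\item[\mbox{[ST]}] Salur, S. and Todd, A.J., Deformations of asymptotically cylindrical special Lagrangian submanifolds with moving boundary, arXiv:0903.5516
\item[\mbox{[S1]}] Simon, L., Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math., 118 (1983), pp. 525-571
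\item[\mbox{[S2]}] Simon, L., Lectures on Geometric Measure Theory, Australian National University, 1983
\item[\mbox{[VI]}] Vanderbauwhede, A. and Iooss, G., Center manifold theory in infinite dimensions, Dynamics Reported (N.S.), 1 (1992), pp. 125-163
\end{description}

\medskip
Subject class: 53C38; 58J05; 37L10
\end{document}
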